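# An integral Shimura correspondence in depth zero for tame covers of split $p$-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field of residual characteristic $p$, let $G$ be a split reductive group over $F$, and let $\widetilde G$ be a tame $n$-fold Brylinski–Deligne cover of $G$. We construct a local Shimura correspondence in depth zero with coefficients in $\overline{\mathbb Z}[1/pn]$, as an equivalence of abelian categories.

If $G$ is almost simple and $n$ is prime to the order of the Weyl group, the whole category of genuine depth zero representations of $\widetilde G$ is equivalent to a direct factor of the depth zero category of $G$. Under a weaker condition, we obtain an equivalence on a direct factor that contains the unipotent $\ell$-modular representations for every $\ell\nmid pn$. This condition holds for all tame Kazhdan–Patterson and Savin covers of $\mathrm{GL}(r)$, and for all tame covers of odd degree in types B, C and D. On this factor the equivalence commutes with parabolic induction, Jacquet functors and reduction modulo $\ell$.

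**Contents.** 1. Introduction. 2. Preliminaries. 3. Finite reductive groups. 4. Decomposition of the depth zero category. 5. Relevant affine roots. 6. Calculation of the Hecke category. 7. The Shimura equivalence.

## 1. Introduction

### 1.1. Background

Let $F$ be a non-archimedean local field with residue field $k$ of characteristic $p$ and cardinality $q$. Let $\widetilde G$ be an $n$-fold Brylinski–Deligne cover [BD] of a split reductive group $G$ over $F$. We assume that it is tame, that is, $n\mid q-1$. The cover determines a split linear group $G_{Q,n}$ (*cf.* [GG]). A local Shimura correspondence compares genuine representations of $\widetilde G$ with representations of $G_{Q,n}$.

With complex coefficients there are many such results, including the following.

- Savin [Sa1], [Sa2] identified the genuine Iwahori–Hecke algebra with that of a linear group. Gan–Savin [GS] treated the double cover of $\mathrm{Sp}_{2r}$, and Wang [Wa] studied general principal series blocks.
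- For covers of $\mathrm{GL}_r$, Flicker–Kazhdan [FK] constructed a correspondence by character identities, and Zou [Zo] computed the Hecke algebras of simple types.
- Howard–Weissman [HW] developed the theory of depth zero representations of tame covers. Le–Zhao [LZ] study their supercuspidal $L$-packets.

Now let $\ell\neq p$ be a prime. A block over $\overline{\mathbb Z}_\ell$ or $\overline{\mathbb F}_\ell$ is in general not the module category of the Hecke algebra of a type. For instance, the block of the trivial representation may contain cuspidal representations with no Iwahori-fixed vector. So an isomorphism of Hecke algebras does not tell us whether two such blocks are equivalent.

For linear groups, Dat [Da1] conjectured that certain equivalences predicted by dual groups hold over $\overline{\mathbb Z}_\ell$. He proved the reduction of depth zero blocks of $\mathrm{GL}_r$ to principal blocks [Da2], and Dat–Fintzen [DF] proved a reduction to depth zero over $\overline{\mathbb Z}[1/p]$ for tame groups. For covers, the corresponding questions are:

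1. Is Savin's correspondence part of an equivalence between direct factors of the categories of representations of $\widetilde G$ and $G_{Q,n}$, with integral or modular coefficients?
2. If so, does it respect parabolic induction and congruences?

We have not found an answer in the literature, even for the cubic cover of $\mathrm{SL}_2$. Endoscopic equivalences are known for categories of sheaves on flag varieties [DLYZ], [San], but we do not use them.

### 1.2. Main results and proofs

Let $(X,\Phi,Y,\Phi^\vee)$ be the root datum of $G$ and let $W$ be its Weyl group. Let $Q$ be the quadratic form on $Y$ attached to $\widetilde G$, with bilinear form $B$. Put
$$n_\alpha=n/\gcd(n,Q(\alpha^\vee)),\qquad Y_{Q,n}=\{\lambda\in Y\mid B(\lambda,Y)\subset n\mathbb Z\}.$$
We consider two hypotheses.

- **(H1)** For every $\Sigma\subset\Phi$, the torsion subgroups of $X/\mathbb Z\Sigma$ and $Y/\mathbb Z\Sigma^\vee$ have order prime to $n$.
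- **(H2)** There is a divisor $m$ of $n$ with $n_\alpha=m$ for all $\alpha\in\Phi$ and $mY\subset Y_{Q,n}$.

Hypothesis (H1) says that the primes dividing $n$ are *pretty good*. Equivalently, they are good for $\Phi$ and the condition holds for $\Sigma=\Phi$ [He, Lemma 2.12].

Let $G'$ be the split group with cocharacter lattice $Y'=m^{-1}Y_{Q,n}$ and coroots $\Phi^\vee$. It is isomorphic to $G_{Q,n}$. Both hypotheses hold in the following cases (*cf.* Lemma 2.1).

- Every tame Kazhdan–Patterson cover of $\mathrm{GL}_r$. Here $G'=\mathrm{GL}_r/\mu_d$, where $d=\gcd(n,2cr+r-1)$ and $c$ is the twisting parameter.
- Every tame Savin cover of $\mathrm{GL}_r$, for which $B$ is $\pm2$ times the standard form. Here $G'=\mathrm{GL}_r$.
- Every tame cover of an almost simple group satisfying (H1). Here $G'=G$. It suffices that $n$ be prime to $r$ in type $A_{r-1}$, odd in types B, C, D, prime to $30$ in type $E_8$, and prime to $6$ in the other exceptional types.

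Let $R$ be a commutative algebra over $\Lambda=\overline{\mathbb Z}[1/pn]$. Write $\mathrm{Rep}^0_R$ for the category of smooth depth zero $R$-representations, which are understood to be genuine for a cover.

**Theorem 1.1** (*cf.* Theorem 7.2). *Assume (H2) and $\gcd(n,|W|)=1$. Then $\mathrm{Rep}^0_R(\widetilde G)$ is equivalent to an explicit direct factor of $\mathrm{Rep}^0_R(G')$.*

Let $\mathrm{Rep}_R(G')_{[1]}$ be the direct factor of $\mathrm{Rep}^0_R(G')$ cut out by the Lusztig series of semisimple elements of order prime to $n$. In §4.3 we define its analogue $\mathrm{Rep}_R(\widetilde G)_{[\psi^0]}$, the *principal component*.

**Theorem 1.2** (*cf.* Theorems 7.1 and 7.3). *Assume (H1) and (H2). There is an $R$-linear equivalence*
$$\mathbf S:\mathrm{Rep}_R(\widetilde G)_{[\psi^0]}\longrightarrow \mathrm{Rep}_R(G')_{[1]}.$$
*It commutes with extension of scalars, normalized parabolic induction and normalized Jacquet functors. It also identifies the two Iwahori–Hecke algebras.*

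**Corollary 1.3** (*cf.* Corollary 7.4). *For $\ell\nmid pn$, the unipotent summands of $\widetilde G$ and $G'$ over $\overline{\mathbb Z}_\ell$, and over $\overline{\mathbb F}_\ell$, are equivalent. The resulting bijections of irreducible representations preserve decomposition numbers, cuspidality and supercuspidality.*

We now explain the proof. Covers of pro-$p$ groups split uniquely, so in depth zero the cover is visible only through its finite parahoric quotients. Translations of the apartment twist their representations by commutator characters; this mechanism is used in [Zo, §6.2] for $\mathrm{GL}_r$ and in [Wa], [Ka] for Iwahori types. As a result, only one in every $m$ parallel root hyperplanes is *relevant*.

We compute all homomorphisms between a family of projective generators indexed by points of the apartment. Crossing an irrelevant hyperplane gives an isomorphism. The remaining relations determine the category, and after the dilation $x\mapsto x/m$ they are the relations of a linear group.

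Relevant hyperplanes and normalized intertwining operators come from Howlett–Lehrer [HL], Morris [Mo] and Adler–Fintzen–Mishra–Ohara [AFMO], who treat one cuspidal datum at a time. Here we treat all facets and full group algebras together, which is what integral coefficients require. Our relations resemble those of Kapranov–Schechtman [KS] for perverse sheaves on hyperplane arrangements. The use of Lusztig series to define systems of idempotents follows Dat [Da2] and Lanard [La].

**Remark 1.4.** We do not treat positive depth, non-split groups, or degrees excluded by (H1), such as the double cover of $\mathrm{Sp}_{2r}$. When $\gcd(n,|W|)\ne1$, some depth zero components may remain outside our theorems. Also, $\mathbf S$ preserves the prime-to-$n$ part of a character of the residual torus, whereas the usual normalization of the Shimura lift raises it to the $m$-th power. The two normalizations agree on unramified characters.

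### 1.3. Structure of the article

Sections 2 and 3 are preliminary. In Section 4 we decompose the depth zero category, and in Section 5 we describe the relevant hyperplanes. Section 6 contains the main calculation. In Section 7 we deduce the results stated above.

## 2. Preliminaries

Let $\mathfrak o$ be the ring of integers of $F$ and let $\varpi$ be a uniformizer. An *$n$-element* or *$n$-character* is one whose order divides a power of $n$. We view $\Lambda$ inside $\mathbb C$ and take $q^{1/2}>0$. Characters take values in $\Lambda^\times$. We assume (H1) and (H2) from Section 4 onwards.

### 2.1. Parahoric subgroups

Fix a split model $\mathbf G$ over $\mathfrak o$, a split maximal torus $\mathbf T$ with normalizer $\mathbf N$, and a Chevalley system $(u_\alpha)$. Plain letters denote $F$-points. Let $T_0=\mathbf T(\mathfrak o)$, let $T^+$ be its maximal pro-$p$ subgroup, and let $W_a=N/T_0=Y\rtimes W$.

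The element $\varpi^\lambda=\lambda(\varpi)$ acts on the apartment $\mathcal A=Y\otimes\mathbb R$ by translation by $-\lambda$. An affine root $a=\alpha+j$ has root group $U_a=u_\alpha(\varpi^j\mathfrak o)$ and reflection $s_a$.

For $x\in\mathcal A$, let $G_x$ be the parahoric subgroup, $G_x^+$ its pro-$p$ radical, and $W_x=\langle s_a\mid a(x)=0\rangle$. The facts below are standard (*cf.* [BT], [Mo, §3]). First, $G$ is the disjoint union of the sets $G_ywG_x$ for $w\in W_y\backslash W_a/W_x$.

Let $H_x\subset\mathbf G_k$ be the reductive subgroup containing $\mathbf T_k$ with roots $\Phi_x=\{\alpha\mid\alpha(x)\in\mathbb Z\}$. There is a surjection $\mathrm{ev}_x:G_x\to H_x(k)$ with kernel $G_x^+$. It is reduction on $T_0$, and it sends $u_\alpha(c\varpi^{-\alpha(x)})$ to $u_\alpha(\bar c)$ for $\alpha\in\Phi_x$. To construct it, take $x$ rational, conjugate by $\varpi^x$ over a totally ramified extension, and reduce.

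We have $N/T^+=Y\rtimes\mathbf N(k)$. Write $\bar\nu\in\mathbf N(k)$ for the second component of $\nu\in N$. Then
$$\mathrm{ev}_{\nu x}(\nu g\nu^{-1})=\bar\nu\,\mathrm{ev}_x(g)\,\bar\nu^{-1},\qquad \mathrm{ev}_x(\nu)=\bar\nu\ \text{ if }\nu\in N\cap G_x.\tag{2.1}$$

For $x,y\in\mathcal A$, let $P_y^x=H_{x,y}U_y^x$ be the parabolic subgroup of $H_y$ defined by the roots with $\alpha(x)\ge\alpha(y)$. Its Levi factor $H_{x,y}$ is also a Levi subgroup of $H_x$, with Weyl group $W_{x,y}$. Let $G_{x,y}$ be generated by $T_0$ and the $U_a$ with $a(x)=a(y)=0$. On this group $\mathrm{ev}_x=\mathrm{ev}_y$, with image $H_{x,y}(k)$. Moreover,
$$G_x\cap G_y=G_{x,y}(G_y\cap G_x^+)(G_y^+\cap G_x),\qquad \mathrm{ev}_y(G_y\cap G_x^+)=U_y^x(k).\tag{2.2}$$

### 2.2. Tame covers

Let $\widetilde H$ denote the preimage in $\widetilde G$ of a subgroup $H$. The only special property of a Brylinski–Deligne cover that we need is the commutator formula [BD, Corollary 3.14]:
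$$[\lambda(c),\lambda'(c')]=(c,c')_n^{B(\lambda,\lambda')}.\tag{2.3}$$
In particular $\widetilde T_0$ is abelian. The $W$-invariance of $Q$ gives $B(\alpha^\vee,\lambda)=Q(\alpha^\vee)\alpha(\lambda)$.

The cover splits uniquely over pro-$p$ subgroups and over unipotent radicals. We identify these groups with their lifts. The lifts agree on intersections and are permuted by conjugation.

Fix an injective character $\epsilon$ of $\mu_n$. *Genuine* means that $\mu_n$ acts by $\epsilon$. Let $\mathcal H$ be the $\epsilon$-part of the Hecke algebra of $\widetilde G$ over $R$. Write $e_K$ for averaging over a pro-$p$ group $K$, and let $e_x\in\mathcal H$ be the idempotent of $G_x^+$. For a unipotent $k$-group $U$ we abbreviate $e_{U(k)}$ to $e_U$.

If $y_1=y+\delta(x-y)$ with $\delta>0$ small, then (2.2) gives
$$e_{y_1}=e_{U_y^x}e_y,\qquad e_{y_1}e_x=e_ye_x.\tag{2.4}$$

**Lemma 2.1.**

1. *If $\gcd(n,|W|)=1$, then (H1) holds.*
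2. *Under (H1) and (H2), the inclusion $Y\subset Y'$ defines a central isogeny $\rho:\mathbf G\to\mathbf G'$ whose kernel is killed by $m$, and $\mathbf G'$ satisfies (H1).*
3. *If $G$ is almost simple, then (H1) implies (H2) and $G'=G$.*

*Proof.* (1) The order of each torsion subgroup divides the connection index of the root subsystem generated by $\Sigma$. This index divides $|W|$.

(2) If $\lambda\in Y_{Q,n}$, then $n\mid Q(\alpha^\vee)\alpha(\lambda)$, so $m\mid\alpha(\lambda)$. Thus $Y'$ defines a root datum, and $mY'\subset Y\subset Y'$. Its character lattice lies in $X$, which gives one half of (H1).

For the other half, let $\ell\mid n$. It suffices to show that $Y'/\mathbb Z\Phi^\vee$ has no $\ell$-torsion. Let $\lambda=\sum c_i\alpha_i^\vee\in Y_{Q,n}$, where the $\alpha_i$ are simple and $c_i\in\mathbb Q$. By (H1), $c_i\in\mathbb Z_{(\ell)}$. Since $\sum c_iQ(\alpha_i^\vee)\alpha_i\in nX$, (H1) also gives $c_iQ(\alpha_i^\vee)\in n\mathbb Z_{(\ell)}$. Hence $c_i\in m\mathbb Z_{(\ell)}$, as required.

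(3) Two values $Q(\alpha^\vee)$ are equal or differ by a factor that is a bad prime. So $n_\alpha$ is a constant $m$. We have $m\mathbb Z\Phi^\vee\subset Y_{Q,n}$, and $[Y:\mathbb Z\Phi^\vee]$ is prime to $n$, whence (H2). Finally, $Y'/Y$ is killed by $m$ and has order prime to $n$ by (2). ∎

We regard a linear group as its trivial $n$-fold cover, with $Q=0$ and $m=1$. All results below then apply to it.

## 3. Finite reductive groups

Let $H$ be a split connected reductive $k$-group with split maximal torus $\mathbf T_k$ and Weyl group $W_H$, satisfying (H1). Let $H^*\supset T^*$ be the dual group. Identify $T^*(k)$ with the character group of $\mathbf T(k)$.

Deligne–Lusztig theory attaches to each irreducible character $\chi$ of $H(k)$ a Frobenius-stable class $s(\chi)\in T^*(\bar k)/W_H$. For an $n$-element $\theta\in T^*(\bar k)$, let $e_\theta^H$ be the sum of the central idempotents of those $\chi$ for which the $n$-part of $s(\chi)$ is $W_H\theta$.

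We use the following facts. The first follows from [BM, Théorème 2.2]. For the others see [DM, Chapter 13] and [GM, §§2.5, 2.6, 3.3].

- **(F1)** $e_\theta^H\in\Lambda[H(k)]$. Indeed, these characters form a union of $\ell$-blocks for every $\ell\nmid pn$.
- **(F2)** For a parabolic subgroup $MU$ with $M\supset\mathbf T_k$, we have $e_\theta^He_U=\sum_{\theta'}e_{\theta'}^Me_U$, where $\theta'$ runs over the $W_M$-orbits in $W_H\theta$.
- **(F3)** The $n$-characters $\omega$ of $H(k)$ correspond, by restriction, to the $n$-elements of $Z(H^*)(k)$, and $s(\chi\omega)=s(\chi)\omega$.
- **(F4)** For a central isogeny $\rho:H\to H'$, every constituent of $\chi'\circ\rho$ has class $\rho^*(s(\chi'))$.

**Lemma 3.1.** *Let $\theta$ be an $n$-character of $\mathbf T(k)$.*

1. *The roots $\alpha$ with $\theta\circ\alpha^\vee=1$ are those of a Levi subgroup $M$, and the stabilizer of $\theta$ in $W_H$ is $W_M$.*
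2. *Let $MU$ be a parabolic subgroup with this Levi factor. Then $e_\theta^Me_U$ is non-zero on every irreducible complex representation on which $e_\theta^H$ is non-zero.*

*Proof.* Let $\Sigma$ be this set of roots. If a coroot $\beta^\vee$ lies in $\mathbb Q\Sigma^\vee$, then by (H1) a prime-to-$n$ multiple of it lies in $\mathbb Z\Sigma^\vee$. So $\beta\in\Sigma$, and $\Sigma$ is a Levi subsystem.

The component group of $C_{H^*}(\theta)$ has exponent dividing the order of $\theta$, and it embeds in the fundamental group of $H^*_{\mathrm{der}}$ [DM, 13.14–13.15]. It is trivial by (H1). Thus $C_{H^*}(\theta)=M^*$, which proves (1).

For (2), let $\chi$ occur in the Deligne–Lusztig character of a pair $(S^*,s)$. By Lang's theorem we may assume that the $n$-part of $s$ equals $\theta$. Then $S^*\subset M^*$. By transitivity of Deligne–Lusztig induction, $\chi$ occurs in the Harish-Chandra induction of a character of $M(k)$ belonging to $e^M_\theta$. ∎

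**Lemma 3.2.** *Let $\rho:H\to H'$ be a central isogeny whose kernel is killed by $n$, with both groups satisfying (H1). Then $b\mapsto\rho(b)e_1^{H'}$ induces an algebra isomorphism $\Lambda[H(k)]e_1^H\cong\Lambda[H'(k)]e_1^{H'}$.*

*Proof.* Let $K$ be the common kernel of the $n$-characters $\omega$ of $H(k)$, and put $E=\sum_\omega e_\omega^H$. By (F3), twisting by these characters permutes the factors $\Lambda[H(k)]e^H_\omega$ simply transitively. The fixed ring in their product is $\Lambda[K]E$. So multiplication by $e_1^H$ is an isomorphism $\Lambda[K]E\cong\Lambda[H(k)]e_1^H$. Define $K'$ and $E'$ in the same way.

By (H1), the subgroup generated by $p$-elements has index prime to $n$ in $H_{\mathrm{der}}(k)$. Hence $K$ is the preimage of the prime-to-$n$ part of $(H/H_{\mathrm{der}})(k)$. By (H1) for $H'$, the map $\rho$ is an isomorphism on derived groups. It therefore restricts to an isomorphism $K\cong K'$.

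The idempotent $E$ selects those $\chi$ for which the $n$-part of $s(\chi)$ is central. An element is central if and only if its image under $\rho^*$ is. So (F4) gives $\rho(E)=E'$ and $\rho(e_1^H)e_1^{H'}=e_1^{H'}$. The lemma follows. ∎

## 4. Decomposition of the depth zero category

### 4.1. Covers of the finite quotients

Let $\Psi$ be the set of genuine $n$-characters of $\widetilde T_0$. It is a torsor under the $n$-characters of $\mathbf T(k)$, and $W_a$ acts on it.

The character $\eta(c)=\epsilon((c,\varpi)_n)$ of $k^\times$ has order $n$. By (2.3),
$$\varpi^\lambda\psi=\psi\,\eta_\lambda,\qquad\text{where }\ \eta_\lambda(\lambda'(c))=\eta(c)^{B(\lambda,\lambda')}.\tag{4.1}$$
Thus $\eta_\lambda=1$ if and only if $\lambda\in Y_{Q,n}$.

Put $\widetilde H_x=\widetilde G_x/G_x^+$. For $a=\alpha+j$ and $c\in\mathfrak o^\times$, define elements of $\widetilde G$ by
$$w_a(c)=u_\alpha(c\varpi^j)\,u_{-\alpha}(-c^{-1}\varpi^{-j})\,u_\alpha(c\varpi^j),\qquad h_a(c)=w_a(c)w_a(1)^{-1}\in\widetilde T_0.$$

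**Lemma 4.1.** *Let $\psi\in\Psi$ and put $\psi_a(c)=\psi(h_a(c))$.*

1. *$\psi_a$ is an $n$-character of $k^\times$.*
2. *$\psi$ extends to an $n$-character $\psi_x$ of $\widetilde H_x$ if and only if $\psi_a=1$ whenever $a(x)=0$. The extension is unique, and it is trivial on the corresponding $w_a(c)$. For each $x$, some $\psi\in\Psi$ extends.*
3. *We have $s_a\psi=\psi\cdot(\psi_a\circ\alpha)^{-1}$ and $\psi_{\alpha+j}=\psi_\alpha\,\eta^{-jQ(\alpha^\vee)}$.*

*Proof.* Let $H_x^{\mathrm{sc}}$ be the simply connected cover of the derived group of $H_x$. By [St, §6, Theorem 9], the finite group $H_x^{\mathrm{sc}}(k)$ has a presentation whose generators are the root elements. Each relation either holds inside a $p$-subgroup or says that a conjugate of a root element is a root element. The unique $p$-element lifts of the root elements satisfy these relations. So $H_x^{\mathrm{sc}}(k)\to H_x(k)$ lifts to $\widetilde H_x$. This proves (1).

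Let $S$ be the image of the lift. It is normal. By (H1), the kernel of $H_x^{\mathrm{sc}}(k)\to H_x(k)$ has order prime to $n$, so $S\cap\mu_n=1$. The group $\widetilde H_x/S$ is the quotient of the abelian group $\widetilde T_0/T^+$ by the $h_a(c)$ with $a(x)=0$. Every $n$-character is trivial on $S$, which is generated by $p$-elements. This gives (2).

For $t\in\widetilde T_0$ we have $tw_a(1)t^{-1}=w_a(\alpha(t))$. Hence $w_a(1)tw_a(1)^{-1}=t\,h_a(\alpha(t))^{-1}$, which is the first formula in (3).

Now $s_{\alpha+j}=\varpi^{j\alpha^\vee}s_\alpha$ and $\eta_{\alpha^\vee}=\eta^{Q(\alpha^\vee)}\circ\alpha$. So the two sides of the second formula agree after composition with $\alpha$. By (H1), composition with $\alpha$ is injective on $n$-characters. ∎

Fix $\psi^0\in\Psi$ that extends to $\widetilde H_0$. It is $W$-invariant, and $\psi^0_\alpha=1$ for all $\alpha\in\Phi$.

### 4.2. Idempotents

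Let $\overline\Psi\supset\Psi$ be the induced torsor under the $n$-elements of $T^*(\bar k)$. Its elements are formal products $\psi^0\theta$, and the action of $W_a$ extends to it.

A genuine $n$-character $\omega$ of $\widetilde H_x$ defines an algebra isomorphism
$$\iota_\omega:R[H_x(k)]\to R[\widetilde G_x]e_x\subset\mathcal H,\qquad \mathrm{ev}_x(g)\mapsto\omega(g)^{-1}ge_x.$$
For $\psi\in\overline\Psi$, put $e_{x,\psi}=\iota_\omega(e^{H_x}_{\psi\omega^{-1}})$. By (F3) this does not depend on $\omega$. We have an orthogonal decomposition $e_x=\sum_{\psi\in\overline\Psi/W_x}e_{x,\psi}$, and $\nu e_{x,\psi}\nu^{-1}=e_{\nu x,\nu\psi}$ for $\nu\in\widetilde N$.

The images of $\widetilde G_{x,y}$ in $\widetilde H_x$ and $\widetilde H_y$ are the same central extension $\widetilde H_{x,y}$ of $H_{x,y}(k)$. Define idempotents $E_\varphi$ for this group in the same way, for $\varphi\in\overline\Psi/W_{x,y}$.

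**Lemma 4.2.** *Let $x,y\in\mathcal A$.*

1. *The map $b\otimes c\mapsto be_ye_xc$ is a bijection from*
$$R[\widetilde G_y]e_ye_{U_y^x}\otimes_{R[\widetilde G_{x,y}]}e_{U_x^y}e_xR[\widetilde G_x]$$
*onto the part of $e_y\mathcal He_x$ supported on $\widetilde G_y\widetilde G_x$.*
2. *We have*
$$e_{y,\psi}e_x=\sum_{\varphi\in W_y\psi/W_{x,y}}E_\varphi e_ye_x,\qquad e_ye_{x,\psi}=\sum_{\varphi\in W_x\psi/W_{x,y}}E_\varphi e_ye_x.$$
3. *The part of $e_{y,\psi'}\mathcal He_{x,\psi}$ supported on $\widetilde G_yw\widetilde G_x$ is zero unless $W_y\psi'$ meets $wW_x\psi$.*

*Proof.* By (2.2), the set $G_y^+\backslash\widetilde G_y\widetilde G_x/G_x^+$ is the contracted product of $\widetilde H_y/U_y^x(k)$ and $U_x^y(k)\backslash\widetilde H_x$ over $\widetilde H_{x,y}$. The volumes of these double cosets are units of $R$. Taking $\epsilon$-parts gives (1).

The element $e_ye_x$ absorbs $e_{U_y^x}$ on the left and $e_{U_x^y}$ on the right, and it commutes with $\widetilde G_{x,y}$. So (2) follows from (F2).

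The part in (3) is spanned by two-sided translates of $e_{y,\psi'}e_{wx,w\psi}$. Apply (2) and the orthogonality of the $E_\varphi$. ∎

### 4.3. Components

Let $\mathrm{Rep}^0_R(\widetilde G)$ be the category of genuine smooth representations $V$ generated by the spaces $e_xV$, $x\in\mathcal A$. For $\psi\in\overline\Psi$, let $\mathrm{Rep}_R(\widetilde G)_{[\psi]}$ consist of those generated by the spaces $e_{x,\psi}V$. It depends only on the orbit $[\psi]=W_a\psi$.

**Proposition 4.3.** *These categories are closed under subrepresentations, and*
$$\mathrm{Rep}^0_R(\widetilde G)=\prod_{[\psi]\in\overline\Psi/W_a}\mathrm{Rep}_R(\widetilde G)_{[\psi]}.$$
*If $\gcd(n,|W|)=1$, the factors with $\psi\notin\Psi$ are zero.*

*Proof.* We use the projectors of Meyer–Solleveld [MS] (see also [BKV]), and check the one property we need. Let $\Sigma$ be a finite convex subcomplex of the reduced building, and put $u_\Sigma=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}e_\sigma$. We claim that $u_\Sigma e_x=e_x$ for $x\in\Sigma$.

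Let $\sigma^x\subset\Sigma$ be the facet entered when moving slightly from $\sigma$ towards $x$. By (2.4), $e_\sigma e_x=e_{\sigma^x}e_x$. Fix a facet $\tau$ of the form $\sigma^x$. It is a product of simplices, and $x$ lies in its affine span.

A face $\sigma$ of $\tau$ satisfies $\sigma^x=\tau$ exactly when all barycentric coordinates vanishing on $\sigma$ are positive at $x$. In each simplex factor, at least one coordinate is positive at $x$. So the sum of $(-1)^{\dim\sigma}$ over these faces is $0$, unless all coordinates are positive at $x$. In that case $x\in\tau$ and the sum is $1$. This proves the claim.

Hence every vector $v$ in a depth zero representation equals $u_\Sigma v$ for $\Sigma$ large. A subrepresentation containing $v$ contains each $e_\sigma v$, so it has depth zero.

Let $V_{[\psi]}\subset V$ be generated by the $e_{x,\psi}V$. By Lemma 4.2(3), $e_{y,\psi'}$ kills $V_{[\psi]}$ if $\psi'\notin[\psi]$. So the intersection of $V_{[\psi]}$ with the sum of the other such subrepresentations is killed by every $e_y$. It has depth zero, so it vanishes. This gives the decomposition, and shows that each factor is closed under subrepresentations.

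Finally, suppose $\gcd(n,|W|)=1$ and $e_\theta^{H_x}\ne0$. Then $\theta^q=w\theta$ for some $w\in W$, so $\theta^{q^{|W|}}=\theta$. For $\ell\mid n$ we have $q\equiv1\pmod\ell$, so $q$ has $\ell$-power order modulo every power of $\ell$. Therefore $\theta^q=\theta$. ∎

## 5. Relevant affine roots

Let $\psi\in\Psi$. Call an affine root $a$, or its hyperplane, *relevant* if $\psi_a=1$. Let $W_\psi$ be the stabilizer of $\psi$ in $W_a$. It permutes the relevant roots.

### 5.1. Adapted characters

**Lemma 5.1.** *Every $W_a$-orbit in $\Psi$ contains an element $\psi=\psi^0\theta$ with the following properties. The set $\Phi_L=\{\alpha\mid\theta^m\circ\alpha^\vee=1\}$ is the root system of a Levi subgroup $\mathbf L$. The relevant roots are the $\alpha+mj$ with $\alpha\in\Phi_L$ and $j\in\mathbb Z$. Finally, $W_\psi=Y_{Q,n}\rtimes W_L$.*

We call such a $\psi$ *adapted*.

*Proof.* Start with any $\psi=\psi^0\theta$, so that $\psi_\alpha=\theta\circ\alpha^\vee$. By (H2), translations do not change $\theta^m$. By Lemma 3.1, $\Phi_L$ is a Levi subsystem and $W_L$ is the stabilizer of $\theta^m$.

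The character $\eta^{Q(\alpha^\vee)}$ has order $m$. By Lemma 4.1(3), a root $\alpha+j$ can be relevant only if $\alpha\in\Phi_L$. In that case $\psi_\alpha$ is a power of $\eta^{Q(\alpha^\vee)}$.

Translation by $\lambda$ multiplies $\psi_\alpha$ by $\eta^{\alpha(\lambda)Q(\alpha^\vee)}$. By (H1), we may prescribe the values of the simple roots of $\Phi_L$ on $\lambda$ modulo $m$. So after a translation, $\theta\circ\alpha^\vee=1$ for these simple roots, and hence for all of $\Phi_L$. The relevant roots are then as stated.

If $\varpi^\lambda w$ fixes $\psi$, then $(w\theta)\eta_\lambda=\theta$. Taking $m$-th powers gives $w\in W_L$. Then $w\theta=\theta$, so $\lambda\in Y_{Q,n}$. The converse is clear. ∎

The character $\psi^0$ is adapted, with $L=G$. Until the end of Section 6, we fix an adapted $\psi$.

### 5.2. Regular points

A *$\psi$-facet* is a facet of the arrangement of relevant hyperplanes. Write $D_x$ for the $\psi$-facet of $x$. Write $D\le D'$ if $D$ lies in the closure of $D'$, and call two $\psi$-facets *incident* if one is $\le$ the other.

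A point is *regular* if every root hyperplane through it is relevant. The regular points form an open subset of $\mathcal A$. For regular $x$, the character $\psi_x$ exists and $W_x$ fixes $\psi$. Put $f_x=e_{x,\psi}$. Lemma 4.2(2) gives
$$f_yf_x=e_yf_x=f_ye_x\qquad(x,y\text{ regular}).\tag{5.1}$$

**Lemma 5.2.** *Let $D$ be a $\psi$-facet.*

1. *Every root hyperplane containing $D$ is relevant. So the regular points are dense in $D$.*
2. *Let $y\in D$ be regular, and let $v\in D$ lie in the closure of the facet of $y$. Then $f_ygf_y=0$ for $g\in\widetilde G_v\smallsetminus\widetilde G_y$, and*
$$e_{v,\psi}=\sum_{g\in\widetilde G_v/\widetilde G_y}gf_yg^{-1}.$$

*Proof.* Let $v\in D$ and choose a genuine $n$-character $\omega$ of $\widetilde H_v$. The relevant roots vanishing at $v$ are those attached to $\psi\omega^{-1}$ in Lemma 3.1. They form a Levi subsystem of $\Phi_v$, and their hyperplanes intersect in the affine span of $D$. This gives (1).

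In (2), the Levi subgroup in question is $H_y$. So the stabilizer of $\psi$ in $W_v$ is $W_y$, and the vanishing follows from Lemma 4.2(3).

The terms of the sum are therefore orthogonal idempotents, and the sum is a central idempotent of $\Lambda[\widetilde G_v]e_v$. By (F2) and Lemma 3.1(2), it acts non-trivially on the same irreducible complex representations as $e_{v,\psi}$. So the two are equal. ∎

It follows that the finitely generated projective representations $\mathcal Hf_x$, for $x$ regular, generate $\mathrm{Rep}_R(\widetilde G)_{[\psi]}$.

### 5.3. Extension to the stabilizer

Let $\widetilde N_\psi$ be the preimage of $W_\psi$ in $\widetilde N$.

**Lemma 5.3.** *The character $\psi$ extends to a character $\widetilde\psi$ of $\widetilde N_\psi$ that is trivial on $w_a(c)$ for every relevant $a$. For regular $x$, it agrees with $\psi_x$ on $\widetilde N\cap\widetilde G_x$.*

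*Proof.* The group $\mathcal E=\widetilde N_\psi/\ker\psi$ is a central extension of $W_\psi$ by $Z=\psi(\widetilde T_0)$. For relevant $a$, the image $\bar s_a$ of $w_a(c)$ in $\mathcal E$ does not depend on $c$, and $\bar s_{-a}=\bar s_a$. Conjugation by $\mathcal E$ permutes these elements.

The relevant reflections generate an affine Weyl group. Each of its Coxeter relations involves at most two reflections $s_a,s_b$, whose hyperplanes meet. By Lemma 5.2(1), they meet in a regular point $x$. The character $\psi_x$ kills $w_a(1)$ and $w_b(1)$. So any word in these elements that lies in $\widetilde T_0$ lies in $\ker\psi$.

Thus the simple $\bar s_a$ satisfy the Coxeter relations, and they generate a subgroup $S$ with $S\cap Z=1$. Every relevant reflection is conjugate to a simple one. So $S$ contains all the $\bar s_a$ and is normal.

The group $\mathcal E/S$ is generated by $Z$ and lifts of the $\varpi^\lambda$ with $\lambda\in Y_{Q,n}$. It is abelian by (2.3). Extend the inclusion of $Z$ in the group of roots of unity to $\mathcal E/S$. The last assertion can be checked on $\widetilde T_0$ and the $w_a(1)$. ∎

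We fix such a $\widetilde\psi$.

## 6. Calculation of the Hecke category

### 6.1. Generators and relations

Let $\mathcal C$ be the $R$-linear category whose objects are the regular points, with $\mathcal C(x,y)=f_y\mathcal Hf_x$. By Proposition 4.3, Lemma 5.2 and Morita theory, $V\mapsto(f_xV)_x$ is an equivalence
$$\mathrm{Rep}_R(\widetilde G)_{[\psi]}\cong\mathrm{Mod}(\mathcal C).\tag{6.1}$$

We introduce three kinds of morphisms.

- The algebra $A_x=R[H_x(k)]e_1^{H_x}$ maps to $\mathcal C(x,x)$ by $\iota_{\psi_x}$. We use the same letter for an element of $H_x(k)$ or $A_x$ and for its image.
- Let $\Gamma=Y_{Q,n}\rtimes\mathbf N_L(k)$, the image of $\widetilde N_\psi$ in $N/T^+$. For $\gamma\in\Gamma$ with lift $\tilde\gamma$, put $[\gamma]=\widetilde\psi(\tilde\gamma)^{-1}\tilde\gamma f_x\in\mathcal C(x,\gamma x)$. Let $\Gamma_x\subset\Gamma$ be the preimage of $W_x$.
- Let $d(y,x)$ be the number of irrelevant hyperplanes separating $x$ from $y$. Put $t_{yx}=q^{d(y,x)/2}f_yf_x$.

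For regular $y$ and $x$, the groups $H_y$, $H_{x,y}$ and $U_y^x$ depend only on $D_x$ and $D_y$.

**Proposition 6.1.** *The following hold for regular points $x,y,z$.*

- **(R1)** *$[\gamma\gamma']=[\gamma][\gamma']$ and $[\gamma]t_{yx}=t_{\gamma y,\gamma x}[\gamma]$. For $h\in H_x(k)$, $[\gamma]h=(\bar\gamma h\bar\gamma^{-1})[\gamma]$. For $\gamma\in\Gamma_x$, $[\gamma]=\bar\gamma$ in $\mathcal C(x,x)$.*
- **(R2)** *$t_{xx}=1$. The morphism $t_{yx}$ commutes with $H_{x,y}(k)$, and $ut_{yx}=t_{yx}=t_{yx}u'$ for $u\in U_y^x(k)$ and $u'\in U_x^y(k)$.*
- **(R3)** *Let $\gamma$ run over representatives of $\Gamma_y\backslash\Gamma/\Gamma_x$. Then $b\otimes c\mapsto b\,t_{y,\gamma x}\,c\,[\gamma]$ is a bijection*
$$\bigoplus_\gamma A_ye_{U_y^{\gamma x}}\otimes_{R[H_{\gamma x,y}(k)]}e_{U_{\gamma x}^y}A_{\gamma x}\longrightarrow\mathcal C(x,y).$$
- **(R4)** *If $D_y\le D_z$, then $t_{zy}t_{yx}=t_{zx}$ and $t_{yz}t_{zx}=e_{U_y^z}t_{yx}$.*

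Relation (R1) follows from (2.1), Lemma 5.3 and the uniqueness of $\psi_x$. Relation (R2) follows from (2.2), since $\psi_x=\psi_y$ on $\widetilde G_{x,y}$. For (R3), Lemma 4.2(3) shows that only double cosets in $W_\psi$ contribute, and Lemma 4.2(1) computes each contribution.

### 6.2. Proof of (R4)

The main case is
$$t_{zy}t_{yx}=t_{zx}\qquad\text{if }D_y=D_z.\tag{6.2}$$
Let $\mathfrak a$ be an intersection of root hyperplanes, possibly equal to $\mathcal A$, such that every root hyperplane containing $\mathfrak a$ is relevant. A *chamber* of $\mathfrak a$ is a facet that is open in $\mathfrak a$. Its points are regular.

*Step 1.* Suppose $x,y,z$ lie in chambers of $\mathfrak a$, and those of $y$ and $z$ are adjacent. Take $v$ in their common wall, so that $v\in D_y$. The groups $U=U_v^y$ and $U^-=U_v^z$ are opposite, of dimension $d(y,z)$. We have $e_y=e_Ue_v$ and $e_z=e_{U^-}e_v$.

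A non-trivial element of $U^-(k)$ does not lie in $P_v^y(k)$. So (5.1) and Lemma 5.2(2) give
$$t_{yz}t_{zy}=q^{d(y,z)}f_ye_zf_y=\sum_{u\in U^-(k)}f_yuf_y=f_y.$$
Likewise $t_{zy}t_{yz}=f_z$.

The wall spans a hyperplane of $\mathfrak a$, and $x$ lies on one side of it. Suppose it lies on the side of $y$. Then $U_v^x=U$, so $e_ye_x=e_ve_x$ and $e_ze_ye_x=e_ze_x$. Also $d(z,x)=d(z,y)+d(y,x)$. With (5.1), this gives (6.2).

If $x$ lies on the side of $z$, the same argument gives $t_{yz}t_{zx}=t_{yx}$. Multiplying by $t_{zy}$ gives (6.2) again.

*Step 2.* Suppose only that $x,y,z$ lie in chambers of $\mathfrak a$. The set $D_y$ is convex and open in $\mathfrak a$. So there is a gallery $y=y_0,\dots,y_r=z$ inside it. By Step 1,
$$t_{zx}=t_{y_ry_{r-1}}\cdots t_{y_1y_0}\,t_{yx}.$$
Taking $x=y$ shows that the product of the first $r$ factors is $t_{zy}$. This gives (6.2).

*Step 3.* In general, let $\mathfrak a$ be the intersection of the root hyperplanes containing $x$ and $D_y$. For small $\delta>0$, put
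$$y_1=y+\delta(x-y),\qquad z_1=z+\delta(x-z),\qquad x_1=x+\delta(y-x).$$
These points lie in chambers of $\mathfrak a$, and $D_{y_1}=D_{z_1}$. Let $U=U_y^x=U_z^x$ and $U'=U_x^y=U_x^z$. By (2.4) and (5.1),
$$f_{y_1}=e_Uf_y,\qquad f_{z_1}=e_Uf_z,\qquad f_{x_1}=e_{U'}f_x.$$
Small displacements of regular points do not change $d$. So (R2) gives $t_{y_1x_1}=t_{yx}$, $t_{z_1x_1}=t_{zx}$ and $t_{z_1y_1}=t_{zy}e_U$. Since $e_Ut_{yx}=t_{yx}$, Step 2 proves (6.2).

The same proof, with all products reversed, gives $t_{xy}t_{yz}=t_{xz}$ when $D_y=D_z$.

*Step 4.* Now suppose $D_y\le D_z$, and put $z_0=y+\delta(z-y)$. This is a regular point of $D_z$, and $f_{z_0}=e_{U_y^z}f_y$. Hence $t_{z_0y}=t_{yz_0}=f_{z_0}$ and $t_{z_0x}=e_{U_y^z}t_{yx}$. By (6.2) and its reverse,
$$t_{zy}t_{yx}=t_{zz_0}t_{z_0y}t_{yx}=t_{zz_0}t_{z_0x}=t_{zx},$$
$$t_{yz}t_{zx}=t_{yz_0}t_{z_0z}t_{zx}=t_{yz_0}t_{z_0x}=e_{U_y^z}t_{yx}.$$
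This completes the proof of Proposition 6.1. ∎

### 6.3. The relations determine the category

**Proposition 6.2.** *Let $\mathcal C'$ be an $R$-linear category with the same objects as $\mathcal C$. Suppose it has algebra maps $A_x\to\mathcal C'(x,x)$ and morphisms $[\gamma]$, $t_{yx}$ satisfying (R1)–(R4). Then there is a unique isomorphism $\Xi:\mathcal C\to\mathcal C'$ preserving these data.*

*Proof.* Call an expression $b\,t_{y,\gamma x}\,c\,[\gamma]$ *standard*. Fix representatives of the double cosets. By (R3), there is a linear bijection $\Xi:\mathcal C(x,y)\to\mathcal C'(x,y)$ preserving the standard expressions with these representatives. Relation (R1) rewrites any standard expression in this form, in the same way in both categories. So $\Xi$ preserves all standard expressions.

Call a morphism $\varphi$ *good* if $\Xi(\varphi\varphi_1)=\Xi(\varphi)\Xi(\varphi_1)$ for all $\varphi_1$. Good morphisms are closed under linear combinations and composition. The elements of $A_y$ and the $[\gamma]$ are good by (R1). It remains to treat the $t_{zy}$.

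First let $D_y$ and $D_z$ be incident. We compute $t_{zy}\,h\,t_{yx}$ for $h\in H_y(k)$, using only the relations.

If $D_z\le D_y$, then $H_y=H_{y,z}$, and (R2) and (R4) give
$$t_{zy}\,h\,t_{yx}=h\,e_{U_z^y}\,t_{zx}.$$

If $D_y\le D_z$, use the Bruhat decomposition to write $h=lu\,\bar\gamma\,l'u'$. Here $\gamma\in\Gamma_y$, and $lu\in P_y^z(k)$, $l'u'\in P_y^x(k)$ are Levi decompositions. Then (R1), (R2) and (R4) give
$$t_{zy}\,h\,t_{yx}=l\,t_{zy}\,t_{y,\gamma x}\,[\gamma]\,l'=l\,t_{z,\gamma x}\,[\gamma]\,l'.$$

In both cases, multiplying on the right by any $c[\gamma']$ and applying (R1) yields the same standard expression in both categories. So $t_{zy}$ is good.

For arbitrary $y$ and $x$, let $D_0,\dots,D_r$ be the $\psi$-facets met successively by the segment from $y$ to $x$. Consecutive ones are incident, and we may assume $r\geq1$. Choose regular points $y_i\in D_i$ with $y_0=y$ and $y_r=x$. We claim that
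$$t_{y_ix}=t_{y_iy_{i+1}}t_{y_{i+1}x}.$$
If $D_{i+1}\le D_i$, this is the first identity of (R4). If $D_i\le D_{i+1}$, each root vanishing on $D_i$ has the same sign on $D_{i+1}$ as at $x$. Then $U_{y_i}^{y_{i+1}}=U_{y_i}^x$, and the claim follows from the second identity of (R4) and from (R2).

Thus $t_{yx}$ is a product of good morphisms. Hence $\Xi$ is a functor, and it is unique by (R3). ∎

## 7. The Shimura equivalence

### 7.1. Construction

Let $\psi=\psi^0\theta$ be adapted, and let $L'\subset G'$ be the Levi subgroup with roots $\Phi_L$. The map $x\mapsto x/m$ carries the relevant hyperplanes onto the root hyperplanes of $L'$. It identifies $W_\psi$ with $Y'\rtimes W_L$.

For regular $x$, the isogeny $\rho$ maps $H_x$ onto the reductive quotient $H'_{x/m}$ of $L'_{x/m}$. By Lemmas 2.1 and 3.2, it identifies $A_x$ with $R[H'_{x/m}(k)]e_1$.

**Theorem 7.1.** *There is an $R$-linear equivalence*
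$$\mathbf S_\psi:\mathrm{Rep}_R(\widetilde G)_{[\psi]}\longrightarrow\mathrm{Rep}_R(L')_{[1]},$$
*compatible with extension of scalars. For regular $x$ and any $A_x$-module $\tau$, there are natural isomorphisms*
$$(\mathbf S_\psi V)^{L'^{+}_{x/m}}\cong f_xV,\qquad \mathbf S_\psi\big(\mathrm{ind}_{\widetilde G_x}^{\widetilde G}(\psi_x\otimes\tau)\big)\cong\mathrm{ind}_{L'_{x/m}}^{L'}\tau.$$

*Proof.* Apply Section 6 to the linear group $L'$ and the trivial character. All its affine roots are relevant, and all points are regular. Let $\mathcal C'$ be the full subcategory on the points $x/m$, where $x$ is regular for $\psi$. These points meet every facet of $L'$ by Lemma 5.2(1). So $\mathrm{Mod}(\mathcal C')\cong\mathrm{Rep}_R(L')_{[1]}$.

Let $A_x$ act through $\rho$, and let $\Gamma$ act through $(\lambda,\bar\nu)\mapsto(\lambda/m,\rho(\bar\nu))$. Proposition 6.1 for $L'$ gives (R1), (R2) and (R4).

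It also gives (R3). Indeed, both direct sums are indexed by $W_y\backslash W_\psi/W_x$. By (F2), each tensor product may be taken over the $e_1$-part of the group algebra of the Levi subgroup. Lemma 3.2, applied to the three finite groups involved, then identifies the summands.

Proposition 6.2 and (6.1) now give $\mathbf S_\psi$. The isomorphism $\Xi$ is defined over $\Lambda$, whence the compatibility with scalars. The first formula holds by construction. The second holds because the representation being transferred is $\mathcal Hf_x\otimes_{A_x}\tau$. ∎

Put $\mathbf S=\mathbf S_{\psi^0}$. Taking $x$ in an alcove and $\tau$ trivial gives an isomorphism of Iwahori–Hecke algebras over $R$, of the kind found by Savin.

Let $[m]:\mathbf T'\to\mathbf T$ be induced by multiplication by $m$ from $Y'$ to $Y$, and put $\theta'=\theta\circ[m]$.

**Theorem 7.2.** *We have $\mathrm{Rep}_R(\widetilde G)_{[\psi]}\cong\mathrm{Rep}_R(G')_{[\theta']}$. If $\gcd(n,|W|)=1$, then*
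$$\mathrm{Rep}^0_R(\widetilde G)\cong\prod_{[\theta']}\mathrm{Rep}_R(G')_{[\theta']},$$
*where $[\theta']$ runs over the $W$-orbits of $n$-characters of $\mathbf T'(k)$ that are trivial on the kernel of $[m]$.*

*Proof.* Since $\theta'\circ\alpha^\vee=\theta^m\circ\alpha^\vee$, the character $\theta'$ is adapted for the linear group $G'$, with Levi subgroup $L'$. By Theorem 7.1, both components are equivalent to $\mathrm{Rep}_R(L')_{[1]}$.

The map $\theta\mapsto\theta'$ is $W$-equivariant, and its image is the stated set of characters. Its kernel is dual to $(Y/Y_{Q,n})\otimes k^\times$, so it has order $[Y:Y_{Q,n}]$. The kernel contains the $\eta_\lambda$, which form a group of the same order. By (4.1), the map therefore induces a bijection from $\Psi/W_a$ onto the stated set of orbits. Now apply Proposition 4.3 to $\widetilde G$ and to $G'$. ∎

### 7.2. Parabolic induction

Let $P=MU_P$ be the parabolic subgroup of $G$ defined by a cocharacter $\lambda_P\in Y$. Let $P'$ be the parabolic subgroup of $L'$ that it defines. Write $i_P$ and $r_P$ for the normalized functors, and $\delta_P$ for the modulus character.

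The cover $\widetilde M$ satisfies (H1) and (H2) with the same $m$, and $\psi$ is adapted for it. Restricting $\widetilde\psi$, we get an equivalence $\mathbf S_\psi^M$ whose target group is the Levi factor of $P'$. A superscript $M$ marks the objects attached to $\widetilde M$.

**Theorem 7.3.** *The functor $r_P$ preserves depth zero, and $i_P$ maps $\mathrm{Rep}_R(\widetilde M)_{[\varphi]}$ into $\mathrm{Rep}_R(\widetilde G)_{[\varphi]}$ for every $\varphi\in\overline\Psi$. Let $r_{P,\psi}$ be $r_P$ followed by the projection to the component $[\psi]$. Then*
$$\mathbf S_\psi^M\circ r_{P,\psi}\cong r_{P'}\circ\mathbf S_\psi,\qquad \mathbf S_\psi\circ i_P\cong i_{P'}\circ\mathbf S_\psi^M.$$
*On the principal component, $r_{P,\psi^0}=r_P$.*

*Proof.* The building is $P\cdot\mathcal A$, so $r_P$ preserves depth zero.

For $x\in\mathcal A$, put $x_s=x+s\lambda_P$. We consider only those real $s$ for which $\Phi_{x_s}=\Phi_x^M$, which excludes a discrete set. Then $\widetilde H_{x_s}=\widetilde H_x^M$ and
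$$G_{x_s}^+=(G_{x_s}^+\cap U_P)\,M_x^+\,(G_{x_s}^+\cap U_P^-).$$
As $s\to\infty$, the first factor exhausts $U_P$ and the last shrinks to $1$. So the projection $v\mapsto\bar v$ to coinvariants induces an $\widetilde M_x$-isomorphism
$$\varinjlim_s e_{x_s}V\cong e_x^MV_{U_P},\tag{7.1}$$
where the transition maps are the $e_{x_{s'}}$. Indeed, a lift of an $M_x^+$-fixed vector can be chosen $M_x^+$-fixed, and it is fixed by the last factor for large $s$. This gives surjectivity. A vector with $\bar v=0$ is killed by averaging over the first factor for large $s$, which gives injectivity.

The isomorphism (7.1) matches $e_{x_s,\varphi}$ with $e^M_{x,\varphi}$. Since $W_a\psi^0=Y\psi^0$, this proves the last assertion of the theorem.

If $x$ is regular for $M$, then $x_s$ is regular for $G$. Put
$$\kappa(x)=\sum_{\alpha(\lambda_P)>0}\lfloor\alpha(x)\rfloor-\sum_{\alpha\in\Phi_L,\ \alpha(\lambda_P)>0}\lfloor\alpha(x)/m\rfloor,$$
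and define $j_{x_s}(v)=q^{-\kappa(x_s)/2}\bar v$ for $v\in f_{x_s}V$.

Let $y$ also be regular for $M$. Take $s'$ so large that $\alpha(y_{s'})\ge\alpha(x_s)$ for every root $\alpha$ of $U_P$. Then
$$d(y_{s'},x_s)=d^M(y,x)+\kappa(y_{s'})-\kappa(x_s).$$
Also $G^+_{y_{s'}}\cap U_P^-\subset G^+_{x_s}$, so $\overline{e_{y_{s'}}v}=e_y^M\bar v$. Hence
$$j_{y_{s'}}\circ t_{y_{s'}x_s}=t^M_{yx}\circ j_{x_s}.\tag{7.2}$$

For $\gamma\in\Gamma^M$ with image $\gamma'$ on the linear side, the definition of $\kappa$ gives $q^{\kappa(\gamma x_s)-\kappa(x_s)}=\delta_P(\gamma)/\delta_{P'}(\gamma')$. Therefore
$$j_{\gamma x_s}\circ\delta_{P'}(\gamma')^{-1/2}[\gamma]=\delta_P(\gamma)^{-1/2}[\gamma]\circ j_{x_s}.\tag{7.3}$$

By (7.1)–(7.3), the $\mathcal C^M$-module of $r_{P,\psi}V$ is $x\mapsto\varinjlim_s f_{x_s}V$, with transition maps $t_{x_{s'}x_s}$. On it, $A_x^M$ acts as $A_{x_s}$, the morphism $t^M_{yx}$ acts as $t_{y_{s'}x_s}$, and $[\gamma]$ acts as $\delta_{P'}(\gamma')^{-1/2}[\gamma]$. The same calculation for $L'$ gives the same description of $r_{P'}\mathbf S_\psi V$. This proves the first isomorphism.

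Now let $\tau\in\mathrm{Rep}_R(\widetilde M)_{[\varphi]}$ and $v\in e^M_{x,\varphi}\tau$. Consider the $G^+_{x_s}$-invariant function in $i_P\tau$ supported on $\widetilde PG^+_{x_s}$ with value $v$ at $1$. It is fixed by $e_{x_s,\varphi}$.

As $x$, $s$ and $v$ vary, the $\widetilde MU_P^-$-translates of these functions span all functions supported in the big cell. The latter generate $i_P\tau$. So $i_P\tau$ lies in the component $[\varphi]$.

Thus $i_P$ is right adjoint to $r_{P,\psi}$, and $i_{P'}$ is right adjoint to $r_{P'}$. The second isomorphism follows by uniqueness of adjoints. ∎

### 7.3. Modular representations

Let $\ell\nmid pn$, let $R$ be $\overline{\mathbb Z}_\ell$ or $\overline{\mathbb F}_\ell$, and take $\psi=\psi^0$. For regular $x$, let $b_x\in A_x$ be the Broué–Michel idempotent of the characters $\chi$ for which $s(\chi)$ has $\ell$-power order. The *unipotent summand* of $\widetilde G$ consists of the representations $V$ generated by the spaces $b_xV$.

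For $G'$ this is the usual unipotent summand [La]. For $\mathrm{GL}_r$ it is the principal block.

Recall that an irreducible representation is *cuspidal* if its proper Jacquet modules vanish. It is *supercuspidal* if it is not a subquotient of any $i_P\tau$ with $P$ proper and $\tau$ irreducible.

**Corollary 7.4.**

1. *$\mathbf S$ restricts to an equivalence of unipotent summands.*
2. *$\mathbf S$ carries finitely generated $\overline{\mathbb Z}_\ell$-lattices to such lattices, and commutes with their reduction. So it preserves decomposition numbers.*
3. *Over any algebraically closed field of characteristic not dividing $pn$, $\mathbf S$ preserves cuspidality and supercuspidality. It also preserves the multiplicity of an irreducible representation in a parabolically induced one.*
4. *Over such a field, suppose $G$ is almost simple and $\gcd(n,|W|)=1$. Then $\mathbf S$ gives a bijection from all genuine irreducible cuspidal depth zero representations of $\widetilde G$ onto all irreducible cuspidal depth zero representations of $G$.*

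*Proof.* By (F4), the isomorphism of Lemma 3.2 matches the idempotents $b_x$. This gives (1). Finite generation and torsion-freeness are preserved by a linear equivalence, so Theorem 7.1 gives (2).

For (3), suppose an irreducible object of the principal component is a subquotient of $i_P\tau$, with $\tau$ irreducible. Then $e_x\,i_P\tau\neq0$ for some $x$. Since $G=PNG_x$, the representation $\tau$ has depth zero. By Theorem 7.3 it lies in a component $[\varphi]$ with $\varphi\in W_a\psi^0=Y\psi^0$, which is the principal component of $\widetilde M$. The same holds for $G'$. Now (3) follows from Theorem 7.3.

For (4), a non-principal adapted character has $L\ne G$, because $[Y:\mathbb Z\Phi^\vee]$ is prime to $n$. Apply Theorem 7.3 with $M=L$. Then $P'=L'$, so $r_{P,\psi}$ is an equivalence, and this component contains no cuspidal representation. By Proposition 4.3, all cuspidal depth zero representations on both sides lie in the principal components. Apply (3). ∎

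**Remark 7.5.** Results about linear groups can now be transferred to covers. Supercuspidal support is unique in the principal component of a Savin cover, and of a Kazhdan–Patterson cover with $d=1$, because it is unique for $\mathrm{GL}_r$ [Vi], [MiS]. On the other hand, Dudas [Du] and Dat [Da3] found a unipotent representation of $\mathrm{Sp}_8(F)$, in odd characteristic $\ell$ dividing $q^2+1$, whose supercuspidal support is not unique. By Corollary 7.4, the same failure occurs on every tame cover of $\mathrm{Sp}_8(F)$ of odd degree.
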